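\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\cost}{\mathsf C_\varepsilon}
\newcommand{\mT}{\mathcal T}
\newcommand{\mS}{\mathcal S}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Exact Boundary Control of Transport Solutions:\\ Geometry and Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the control of a stationary transport solution on a subdomain $Z$ from the incoming boundary of a larger domain $X$. Bal and Jollivet proved that this control is exact when $Z$ and $X$ are sublevel sets of a $C^2$ function with positive Hessian. We show, with no smoothness assumption, that for a connected subdomain it is exact if and only if $Z$ is convex. We then determine its cost as the mean free path $\ep$ tends to $0$. When $\pa Z$ has positive curvature, the cost lies between $e^{c/\ep}$ and $e^{C/\ep}$, whereas layer peeling only gives $e^{C/\ep^2}$. For isotropic scattering and a ball we obtain the exact rate: with unit attenuation, a ball of radius $r$ is controlled from a concentric sphere of radius $R$ at the cost $\exp((\sqrt{R^2-r^2}+o(1))/\ep)$. Examples show that the bound $e^{C/\ep}$ does not extend to all convex sets, and that the rate is not always given by a straight ray.
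\end{abstract}

\noindent{\bf Keywords:} Transport theory; exact control; convexity; Carleman estimates; diffusive regime.

\section{Introduction}

We study the stationary linear transport equation
\begin{equation}\label{boltz}
v\cdot\nabla_xu+\sigma(x,v)u=Ku,\qquad Ku(x,v)=\int_Vk(x,v',v)u(x,v')\,dv',
\end{equation}
with positions in a bounded open set $X\subset\R^d$, $d\ge2$, and velocities in a set $V$, for instance the unit sphere. Let $Z$ be a nonempty open set with $\bar Z\subset X$. We say that the control is \emph{exact} if every solution on $Z\times V$ is the restriction of a solution on $X\times V$. The control itself is the trace of the latter on the incoming boundary $\Gamma_-(X)$.

Bal, Chung and Schotland \cite[Lemma 4.1]{BCS} extended solutions from a ball to any concentric ball by crossing one thin shell at a time. Bal and Jollivet \cite[Theorem 4.3]{BJ} developed this layer peeling argument in $L^p$ for the sublevel sets of a $C^2$ function with positive Hessian. These works leave two questions open: on which subdomains is the control exact, and how large must it be when scattering is strong?

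The answer to the first question does not depend on the medium. Suppose for simplicity that $V$ is the sphere and that $\sigma$ and $k$ are bounded. We prove that the control is exact for every convex $Z$, which may have corners and flat faces, and for every $X$. Conversely, if $Z$ is connected and is the interior of its closure, then exact control forces $Z$ to be convex. It is observed in \cite[Remark 4.2]{BJ} that extension may fail without convexity. Our result says that it always fails, whatever the scattering.

The second question is our main concern. Replace $(\sigma,k)$ by $(\sigma,k)/\ep$, and let $\cost$ be the $L^2$ size of the best control for the worst solution with unit incoming data on $Z$. Layer peeling needs about $\ep^{-2}$ layers and loses a constant factor in each, which leads to $\cost\le e^{C/\ep^2}$. In the other direction, for $Z=B(0,1)$, $X=B(0,2)$ and constant isotropic coefficients, \cite[Theorem 4.6]{BJ} exhibits a growth of at least $e^{1/(2\ep)}$ for some solutions produced by that construction. For convex $X$, positively curved $\pa Z$ and subcritical coefficients of class $C^2$, we prove that
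\[
e^{\ell/\ep}\le\cost\le e^{C/\ep},
\]
where $\ell$ is the largest optical length of a ray from $\pa X$ to $Z$. When $Z$ is a ball, $\sigma$ is radial and scattering is isotropic, we prove that $\ep\log\cost\to\ell$. In the example of \cite{BJ} this gives $\cost=e^{(\sqrt3+o(1))/\ep}$.

The upper bounds rest on Carleman estimates. For time-dependent transport, such estimates are proved in \cite{KY,MY} with the collision operator treated as a bounded perturbation. In our problem, that treatment requires a weight of size $\ep^{-2}$ and gives back $e^{C/\ep^2}$. To reach weights of size $\ep^{-1}$, we keep the collision operator in the principal part and use cancellations in the velocity average.

\medskip
Section \ref{sec:forward} solves \eqref{boltz} with data prescribed at the point of each line that is closest to a convex set. Section \ref{sec:geom} deduces the characterization of exact control. Section \ref{sec:cost} contains the results on the cost and the examples that limit their scope. The two Carleman estimates are proved in the appendices.

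\medskip
Exact control is used in the hybrid inverse source problem of \cite{BCS}, where its cost enters the stability constant. For the related loss of stability of inverse transport problems in the diffusive regime, see \cite{DFRV,ZZ}. An inverse source problem on non-convex domains is studied in \cite{Ch}.

\section{Forward transport theory with base points}\label{sec:forward}

As in \cite{BJ}, $V$ is a bounded open set or a closed hypersurface, at positive distance from $0$, and $1\le p<\infty$. Let $Y\subset\R^d$ be any bounded open set. A \emph{chord} of $Y$ is a velocity $v\in V$ together with a connected component of $Y\cap(x+\R v)$. We denote its travel time by $\tau$. The measure $d\xi$ on the set of chords is defined by $dx\,dv=dt\,d\xi$, where $t$ is time along the chord. The initial and final points of the chords, with their velocities, form the sets $\Gamma_-(Y)$ and $\Gamma_+(Y)$. For $C^1$ or convex domains these are, up to null sets, the usual incoming and outgoing boundaries with the usual measure.

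Let $W^p(Y\times V)$ be the space with norm $\|\tau^{-1/p}u\|_{L^p}+\|\tau^{1-1/p}v\cdot\nabla_xu\|_{L^p}$, and let $S^p(Y)$ be the subspace of solutions of \eqref{boltz}. We set $\kappa(x,v)=\|k(x,\cdot,v)\|_{L^{p'}(V)}$, with $1/p+1/p'=1$, and always assume that
\begin{equation}\label{H1}
\sigma\in L^\infty,\qquad\esssup_x\int_V\kappa^p\,dv<\infty .
\end{equation}
This is implied by the hypotheses of \cite[Theorem 4.3]{BJ}. Since
\begin{equation}\label{Kbound}
|Ku(x,v)|\le\kappa(x,v)\|u(x,\cdot)\|_{L^p(V)},
\end{equation}
the operator $K$ is bounded on $L^p$ and $S^p(Y)$ is closed. Its elements are absolutely continuous on almost every closed chord. On a chord we have $\sup|u|\le\tau^{-1}\int|u|\,dt+\int|v\cdot\nabla_xu|\,dt$. It follows that the $L^p(d\xi)$ norm of this supremum is an equivalent norm on $S^p(Y)$.

We sometimes assume in addition that
\begin{equation}\label{H2}
\lim_{M\to\infty}\esssup_x\int_{\{\kappa>M\}}\kappa^p\,dv=0,\qquad\text{hyperplanes through $0$ are $dv$-null}.
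\end{equation}
This holds when $k$ is bounded and $V$ is open or is the unit sphere.

\begin{theorem}\label{thm:base}
Let $Z$ be a nonempty bounded convex open set and $Y$ a bounded open set disjoint from $\bar Z$. Assume either that \eqref{H2} holds or that $\pa Z$ contains no segment. Then there is $\tau_0>0$ with the following property. Choose measurably a base point on each closed chord of $Y$, in such a way that it minimizes the distance to $Z$ on that chord whenever $\tau>\tau_0$. Then evaluation at the base points is an isomorphism from $S^p(Y)$ onto $L^p(d\xi)$.
\end{theorem}

\begin{proof}
Parametrize each chord by $x_0+tv$, where $x_0$ is its base point. A function $u$ is a solution with base values $\gamma$ if and only if $u=L\gamma+T^{-1}Ku$, where
\[
L\gamma=e^{-\int_0^t\sigma}\gamma,\qquad T^{-1}f=\int_0^te^{-\int_s^t\sigma}f(x_0+sv,v)\,ds .
\]
The operators $L:L^p(d\xi)\to W^p$ and $T^{-1}:L^p\to W^p$ are bounded, so it is enough to invert $I-T^{-1}K$ on $L^p(Y\times V)$. The function $\phi={\rm dist}(\cdot,Z)$ is convex, and it is $C^1$ with $|\nabla\phi|=1$ outside $\bar Z$. We use the equivalent norm $\|u\|_\lambda^p=\int e^{-\lambda\phi}|u|^p\,dx\,dv$. H\"older's inequality, Fubini's theorem and \eqref{Kbound} give
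\[
\|T^{-1}Ku\|_\lambda^p\le C\Big(\esssup_x\int_Vm_\lambda\kappa^p\,dv\Big)\|u\|_\lambda^p,\qquad
m_\lambda(x_0+sv,v)=\int_{t/s>1}e^{-\lambda(\phi(x_0+tv)-\phi(x_0+sv))}dt,
\]
where $t$ runs over the chord and $C$ does not depend on $\lambda$.

Consider first the chords on which $x_0$ minimizes $\phi$. There $\phi$ is convex and nondecreasing away from $x_0$, so that
\[
m_\lambda(x,v)\le\min\big(\|\tau\|_\infty,\ (\lambda|v\cdot\nabla\phi(x)|)^{-1}\big).
\]
Under \eqref{H2}, the measure of $\{v:|v\cdot\be|\le\delta\}$ tends to $0$ with $\delta$, uniformly over unit vectors $\be$ by compactness. Hence the contribution of these chords to $\int m_\lambda\kappa^pdv$ tends to $0$ as $\lambda\to\infty$, uniformly in $x$.

Suppose instead that $\pa Z$ contains no segment. Then $\phi$ is not constant on any segment disjoint from $Z$, since the projection of such a segment on $\bar Z$ would be a translate of it. By compactness, for each $\delta>0$ there is $c_\delta>0$ such that $\phi(x_0+tv)-\phi(x_0+sv)\ge c_\delta$ when $t/s>1$ and $|t-s|\ge\delta$. Thus $m_\lambda\le\delta+\|\tau\|_\infty e^{-\lambda c_\delta}$, and the same conclusion follows from \eqref{H1}.

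On the remaining chords, $m_\lambda\le\tau_0e^{C\lambda\tau_0}$. Taking $\lambda$ large and then $\tau_0$ small makes $T^{-1}K$ a contraction.
\end{proof}

\begin{remark}\rm
Theorem \ref{thm:base} contains \cite[Theorem 4.3]{BJ}. In that theorem $Y$ is a shell around a strictly convex set $Z$. Data are given on $\Gamma_-(Z)\cup\Gamma_+(Z)$ and at the entry points of the chords that are close enough to grazing the outer boundary. The former points minimize the distance to $Z$, and the latter chords are short.
\end{remark}

\section{Control of solutions on general subdomains}\label{sec:geom}

Let $X$ and $Z\neq\emptyset$ be bounded open sets with $\bar Z\subset X$. Exact control means that each element of $S^p(Z)$ is the restriction of an element of $S^p(X)$.

\begin{theorem}\label{thm:geom}
{\rm(i)} Let $Z$ be convex. Assume either that \eqref{H2} holds or that $\pa Z$ contains no segment. Then there is a bounded linear extension operator from $S^p(Z)$ to $S^p(X)$.

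{\rm(ii)} Assume that \eqref{H2} holds and that every nonempty open cone meets $V$ in a set of positive measure. If some segment contained in $X$ has its endpoints in $Z$ and is not contained in $\bar Z$, then the control is not exact.

{\rm(iii)} Under the assumptions on $k$ and $V$ in {\rm(ii)}, let $Z$ be the interior of $\bar Z$, and let $Z$ be connected or $X$ be convex. Then the control is exact if and only if $Z$ is convex.
\end{theorem}

\begin{proof}
(i) Let $u_0\in S^p(Z)$ and $Y=X\setminus\bar Z$. The lines that meet $\bar Z$ but not $Z$ form a null set. A chord of $X$ that meets $Z$ consists of one chord of $Z$ and two chords of $Y$. We apply Theorem \ref{thm:base}, taking as base point the first point of each chord of $Y$ that is closest to $Z$. We prescribe the traces of $u_0$ on $\Gamma_\pm(Z)$ and the value $0$ at the other base points. The resulting solution and $u_0$ together form a function that is absolutely continuous on almost every chord of $X$ and solves \eqref{boltz}. Its supremum over chords is bounded in $L^p(d\xi)$ by $C\|u_0\|_{W^p}$.

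(ii) Let $[x_1,x_2]$ be the segment, and let $D\subset Z$ be a small $(d-1)$-dimensional disk centered at $x_1$ and orthogonal to it. Let $y\in D$, and let $v$ lie in a narrow open cone around $x_2-x_1$. The line $y+\R v$ contains two distinct chords of $Z$, one through $y$ and one passing near $x_2$, and both lie in the same chord of $X$. Choose sets $V_n\subset V$ in the cone with $0<|V_n|\to0$.

We apply Theorem \ref{thm:base} with $Z$ in the role of $Y$ and a distant ball as the convex set. It gives a bounded sequence in $S^p(Z)$ whose base values are $|V_n|^{-1/p}$ on the chords through $D\times V_n$ and $0$ on all others. Suppose that the control is exact. The open mapping theorem, applied to the closed subspace $\{(u,u_0):u_{|Z}=u_0\}$ of $S^p(X)\times S^p(Z)$, provides extensions $u_n$ that are bounded in $S^p(X)$. Integrating \eqref{boltz} between the base points of the two chords yields $|V_n|^{-1/p}\le C\int|Ku_n|\,dt$. We take the $p$th power and integrate over $D\times V_n$ to get
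\[
1\le C\|Ku_n\|^p_{L^p(X\times V_n)}\le C\esssup_x\int_{V_n}\kappa^p\,dv .
\]
The right-hand side tends to $0$ by \eqref{H2}, a contradiction.

(iii) One direction is (i). If the control is exact, (ii) shows that $\bar Z\cap B$ is convex for every convex open set $B\subset X$. When $X$ is convex we take $B=X$. When $Z$ is connected we use the Tietze--Nakajima theorem \cite{Ti}: a closed, connected and locally convex subset of $\R^d$ is convex. In both cases $\bar Z$ is convex, and so is its interior.
\end{proof}

The proof of (i) also describes all the extensions of $u_0$. They correspond bijectively to the $L^p$ data at the base points of the chords that miss $Z$.

\section{Cost of the control in the diffusive regime}\label{sec:cost}

From now on $p=2$, $V$ is the unit sphere, $dv$ has total mass $1$, and $X$ and $Z$ are convex. For $0<\ep\le1$ we consider
\begin{equation}\label{eqeps}
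Pu:=v\cdot\nabla_xu+\frac1\ep(\sigma u-Ku)=0 .
\end{equation}
The coefficients are defined for all $x\in\R^d$. They may depend on $\ep$, and they satisfy
\begin{equation}\label{A}
\|\sigma\|_{C^2}+\|k\|_{C^2}\le M_0,\quad k\ge0,\quad\int_Vk(x,v,v')\,dv'\le\sigma(x,v),\quad\int_Vk(x,v',v)\,dv'\le\sigma(x,v).
\end{equation}
This covers the diffusive scaling $k=k(x)$, $\sigma=k+\ep^2\sigma_a$.

Under \eqref{A}, the problem with $L^2$ data on $\Gamma_-$ is well posed in $S^2(X)$ and in $S^2(Z)$; see also \cite{ES}. Indeed, the Cauchy--Schwarz inequality gives $K=\sigma^{1/2}\tilde K\sigma^{1/2}$ with $\|\tilde K\|\le1$. With base points on $\Gamma_-$ and attenuation $\sigma/\ep$, Schur's test on each chord gives $\|\ep^{-1}\sigma^{1/2}T^{-1}\sigma^{1/2}\|\le1-e^{-\|\tau\sigma\|_\infty/\ep}$. The Neumann series therefore converges. Multiplying \eqref{eqeps} by $u$ also shows that $\|u\|_{L^2(\Gamma_+)}\le\|u\|_{L^2(\Gamma_-)}$.

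The \emph{cost} $\cost$ is the infimum of the constants $C$ such that every $u_0\in S^2(Z)$ has an extension $u\in S^2(X)$ with
\[
\|u\|_{L^2(\Gamma_-(X))}\le C\|u_0\|_{L^2(\Gamma_-(Z))} .
\]
Let $\tau_-(x,v)$ be the time at which $x-tv$ leaves $X$. The largest optical length of a ray from $\pa X$ to $Z$ is
\[
\ell=\sup_{(x,v)\in\Gamma_-(Z)}\int_0^{\tau_-(x,v)}\sigma(x-tv,v)\,dt .
\]

\subsection{Order of the cost}

In this subsection $Z=\{\rho<0\}$, where $\rho\in C^2(\R^d)$ is convex and ${\rm Hess}\,\rho>0$ on $\R^d\setminus Z$. This includes the subdomains considered in \cite[Theorem 4.3]{BJ}.

\begin{theorem}\label{thm:order}
Assume \eqref{A}. There is a constant $C$, depending only on $X$, $\rho$ and $M_0$, such that
\[
e^{\ell/\ep}\le\cost\le e^{C/\ep},\qquad0<\ep\le1 .
\]
\end{theorem}

In particular, $\log\cost$ has exact order $1/\ep$ when $\sigma$ is bounded below by a positive constant. The lower bound applies to every way of choosing the controls.

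Fix an open ball $\Omega\supset\bar X$. We write $\|\cdot\|$ for the norm of $L^2((\Omega\setminus Z)\times V)$, and $\mT$ for the space of $C^1$ functions on $(\Omega\setminus Z)\times V$ that vanish near $\pa\Omega$. Nothing is required of them on $\pa Z$. The upper bound is reduced to an a priori estimate by the usual duality argument.

\begin{lemma}\label{lem:dual}
Let $P^*$ be the formal adjoint of $P$. If $\|w\|\le M\|P^*w\|$ for all $w\in\mT$, then $\cost\le C\ep^{-2}(1+M)$, with $C$ independent of $\ep$ and $M$.
\end{lemma}

\begin{proof}
Let $u_0\in S^2(Z)$ have incoming data of norm $1$. Extend it to a function $\tilde u$ on $\Omega\times V$ that is continuous along the lines meeting $Z$, constant on their two parts outside $Z$, and zero on the other lines. Then $\|\tilde u\|\le C$, and $f=P\tilde u$ vanishes in $Z$ and satisfies $\|f\|\le C/\ep$. By the Hahn--Banach theorem there is $u_1\in L^2(\Omega\times V)$, vanishing in $Z$, such that $\|u_1\|\le M\|f\|$ and $\langle u_1,P^*w\rangle=\langle f,w\rangle$ for all $w\in C^1_c(\Omega\times V)$. Thus $u=\tilde u-u_1$ solves \eqref{eqeps} in $\Omega\times V$ and extends $u_0$. The backward rays issued from $\Gamma_-(X)$ stay outside $X$, and they stay in $\Omega$ for a time bounded below. The one-dimensional trace inequality along them gives
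\[
\|u\|_{L^2(\Gamma_-(X))}\le C(\|u\|+\|v\cdot\nabla_xu\|)\le C\ep^{-1}\|u\|\le C\ep^{-2}(1+M).
\]
In particular $u\in S^2(X)$.
\end{proof}

After the change $v\mapsto-v$, the operator $P^*$ has the same form as $P$ and satisfies the same hypotheses. We therefore state our estimates for $P$. The first one is proved in Appendix \ref{app:A}.

\begin{proposition}\label{prop:sqrt}
There are constants $\Lambda$ and $C$, depending only on $\Omega$, $\rho$ and $M_0$, such that
\[
\|e^{\Lambda\sqrt\rho/\ep}w\|\le C\|e^{\Lambda\sqrt\rho/\ep}Pw\|,\qquad w\in\mT,\quad0<\ep\le1 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:order}]
The upper bound follows from Lemma \ref{lem:dual} and Proposition \ref{prop:sqrt}. For the lower bound, fix $\ep$, $\ell'<\ell$ and $C'>\cost$. The integral that defines $\ell$ is continuous in $(x,v)$, so it exceeds $\ell'$ on a nonempty open subset $D\times V_0$ of $\Gamma_-(Z)$. Take $V_n\subset V_0$ with $0<|V_n|\to0$, and take solutions in $Z$ whose incoming data have norm $1$ and are supported in $D\times V_n$. They have extensions $u_n$ with $\|u_n\|_{L^2(\Gamma_-(X))}\le C'$. These are bounded in $L^2(X\times V)$, so $\|Ku_n\|_{L^2(X\times V_n)}\to0$. Integrating \eqref{eqeps} from $\Gamma_-(X)$ to $D\times V_n$ gives $1\le e^{-\ell'/\ep}C'+o(1)$ as $n\to\infty$.
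\end{proof}

\subsection{Exact rate for a ball}

\begin{theorem}\label{thm:rate}
Let $Z=B(0,r)$, let $X\supset\bar Z$ be any bounded convex open set, and set $R=\sup_{x\in X}|x|$. Let $\sigma=\sigma(|x|)$ and $k=k(x)$ be smooth functions that do not depend on $\ep$, with $0<k\le\sigma$. Then
\[
\lim_{\ep\to0}\ep\log\cost=\ell=\int_r^R\frac{\sigma(t)\,t\,dt}{\sqrt{t^2-r^2}} .
\]
\end{theorem}

For $\sigma=1$ the limit is $\sqrt{R^2-r^2}$. A beam that is nearly tangent to $Z$ must enter $X$ with intensity close to $e^{\ell/\ep}$ in order to arrive with intensity $1$. The particles that it scatters on the way must be cancelled by further beams, which scatter in turn. The theorem says that this whole cascade does not raise the exponential rate, even without absorption ($k=\sigma$).

The proof uses the following estimate, whose convexity condition involves only the transport without scattering. It is proved in Appendix \ref{app:B}.

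\begin{proposition}\label{prop:iso}
Let $\sigma(x)>0$, $k(x)>0$ and $\phi(x)$ be smooth real functions on an open set $\mathcal O\subset\R^d$, and set $b(x,v)=\sigma(x)-v\cdot\nabla\phi(x)$. Assume that
\begin{equation}\label{pseudo}
|\nabla\phi|>\sigma,\qquad v\cdot\nabla_xb<0\ \text{ wherever }\ b=0 .
\end{equation}
For each compact set $A\subset\mathcal O$ there is $N$ such that
\[
\|e^{\phi/\ep}w\|_{L^2}\le\ep^{-N}\|e^{\phi/\ep}Pw\|_{L^2}
\]
for all $0<\ep\le1/N$ and all $w\in C^1$ supported in $A\times V$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Consider a ray whose line passes at distance $r'<r$ from the origin. Between the radii $R_1\le R$ and $r$ it has optical length $\int_r^{R_1}\sigma(t)\,t\,(t^2-r'^2)^{-1/2}dt$. This gives the value of $\ell$. By Theorem \ref{thm:order}, only the upper bound remains.

Let $\rho=|x|^2-r^2$, $\Omega=B(0,R')$ with $R'>R$, and $\rho_1=R'^2-r^2$. We regard radial functions as functions of $\rho$. Let $\phi_1=\Lambda\sqrt\rho$ be the weight of Proposition \ref{prop:sqrt}, and fix $a\in(0,1/2)$ with $\Lambda\sqrt a<\min_{\bar\Omega}\sigma$. For small $s>0$, choose a smooth function $m(\rho)$ such that
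\[
m=a\rho\ \text{ on }[0,4s],\qquad a\le m'\le1-s,\qquad m'=1-s\ \text{ on }[5s,\infty).
\]
Define $\phi_2$ for $\rho>0$ by $\phi_2'=\sigma/(2\sqrt m)$ and $\phi_2(5s/2)=\phi_1(5s/2)$. Then $\nabla\phi_2=\sigma x/\sqrt m$, which has length greater than $\sigma$ because $m<|x|^2$. Moreover $b=\sigma m^{-1/2}(\sqrt m-v\cdot x)$, and at a zero of $b$ we have
\[
v\cdot\nabla_xb=\sigma m^{-1/2}(m'-1)<0 .
\]
So $\phi_2$ satisfies \eqref{pseudo}. By the choice of $a$, the difference $\phi_2-\phi_1$ is strictly increasing on $(0,4s]$. Hence there is $c>0$ such that $\phi_2\le\phi_1-c$ on $[s,2s]$ and $\phi_1\le\phi_2-c$ on $[3s,4s]$.

Let $\chi_1$ be a smooth cutoff equal to $1$ for $\rho\le3s$ and to $0$ for $\rho\ge4s$. Let $\chi_2$ be a smooth cutoff equal to $0$ for $\rho\le s$ and to $1$ for $\rho\ge2s$. For $w\in\mT$ put $Q=\sum_j\|e^{\phi_j/\ep}\chi_jw\|$. We apply Proposition \ref{prop:sqrt} to $\chi_1w$ and Proposition \ref{prop:iso} to $\chi_2w$. Where one cutoff varies, the other equals $1$ and has the larger weight. Therefore
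\[
Q\le C\ep^{-N}\Big(\sum_j\|e^{\phi_j/\ep}\chi_jPw\|+e^{-c/\ep}Q\Big),
\]
and the last term is absorbed for small $\ep$. We have $\|w\|\le Q$, since $\phi_1\ge0$ and since $\phi_2\ge0$ for $\rho\ge3s$. We also have $\phi_j\le\phi_2(\rho_1)$ on the support of $\chi_jw$. Lemma \ref{lem:dual} now gives $\limsup_{\ep\to0}\ep\log\cost\le\phi_2(\rho_1)$.

As $s\to0$ we have $m\to\rho$ with $m\ge a\rho$. By dominated convergence,
\[
\phi_2(\rho_1)\to\int_0^{\rho_1}\frac{\sigma\,d\rho}{2\sqrt\rho}=\int_r^{R'}\frac{\sigma(t)\,t\,dt}{\sqrt{t^2-r^2}} .
\]
It remains to let $R'$ decrease to $R$.
\end{proof}

\subsection{Obstructions from broken rays}

Let $Z$ again be any convex open set, and let $\sigma=\sigma(x)\ge1$ be smooth, bounded in $C^2$ and independent of $\ep$. Consider a polygonal path with vertices $x_n\in\pa X$, then $x_{n-1},\dots,x_1\in X\setminus\bar Z$, then $x_0\in\pa Z$. We call it a \emph{broken ray} if the directions $v_j=(x_{j-1}-x_j)/|x_{j-1}-x_j|$ are distinct and each half-line $x_{j-1}+\R_+v_j$ meets $Z$.

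\begin{proposition}\label{prop:broken}
Let $L$ be the integral of $\sigma$ along a broken ray. There is a smooth kernel $k$, independent of $\ep$, with $0\le k\le1$ and $\|k\|_{C^2}\le1$, such that $\liminf_{\ep\to0}\ep\log\cost\ge L$.
\end{proposition}

\begin{proof}
Take $k=\sum_{j=1}^{n-1}\alpha_j(x)\chi_j(v')\chi_{j+1}(v)$. Here $\alpha_j$ and $\chi_j$ are nonnegative bump functions with small supports and small amplitudes, positive at $x_j$ and $v_j$ respectively, and the $\chi_j$ have disjoint supports. Let $u_0$ have incoming value $1$ for $v\in{\rm supp}\,\chi_1$ and $0$ otherwise, and let $u$ be any extension. If $x$ is near $x_j$ and $v\in{\rm supp}\,\chi_j$, the ray $x+tv$ enters $Z$ at some time $t_0$. Integrating \eqref{eqeps} gives $u(x,v)=e^{\ep^{-1}\int_0^{t_0}\sigma}$ for $j=1$, and
\[
u(x,v)=-\frac{\chi_j(v)}\ep\int_0^{t_0}e^{\ep^{-1}\int_0^t\sigma}\,\alpha_{j-1}(x+tv)\int_V\chi_{j-1}(v')u(x+tv,v')\,dv'\,dt\qquad\text{for }j\ge2 .
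\]
By induction, $(-1)^{j-1}u\ge0$ on ${\rm supp}\,\alpha_j\times{\rm supp}\,\chi_j$, so these integrals have no cancellation. Let $L_j$ be the integral of $\sigma$ over the first $j$ segments, counted from $x_0$. A second induction shows that, for each $\eta>0$, $|u|\ge c\,e^{(L_j-\eta)/\ep}$ on a neighborhood of $(x_j,v_j)$, where $c>0$ and the neighborhood do not depend on $\ep$ or $u$. For $j=n$, this neighborhood meets $\Gamma_-(X)$ in a set of positive measure.
\end{proof}

This has two consequences. First, \emph{the upper bound of Theorem \ref{thm:order}, with a constant depending only on the domains and on $M_0$, fails as soon as $\pa Z$ contains a segment}, although the control remains exact. To see this, work in the plane through the segment and a point of $Z$. Choose coordinates in which the segment is $[-2a,2a]\times\{0\}$ and $Z$ lies below it. Take $x_0=0$ and $x_j=((-1)^ja,4^jh)$ for $1\le j\le n$, with $h>0$ small, and prolong the last segment up to $\pa X$. This is a broken ray of length at least $2a(n-1)$. With $\sigma=1$, the rate is therefore arbitrarily large while $M_0$ stays fixed.

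Second, \emph{the rate is not equal to $\ell$ for all media, even when $Z$ is a ball}. Take a broken ray with two segments, and mark a piece of length $a$ on each. Let $\sigma=1+\lambda\chi$, where $0\le\chi\le1$ equals $1$ on the two pieces and is supported in a thin neighborhood of them. Since the pieces are not parallel, we may assume that each line meets the support in length at most $3a/2$. Then $\ell\le{\rm diam}\,X+3\lambda a/2<2\lambda a\le L$ for large $\lambda$.

These kernels are anisotropic. We do not know the exact rate for isotropic scattering when $Z$ is not a ball or $\sigma$ is not radial.

\appendix

\section{Proof of Proposition \ref{prop:sqrt}}\label{app:A}

We write $\mu=1/\ep\ge1$. In the appendices, $\xi$ denotes a frequency. We treat linear weights, then the weights $\lambda\rho$, and finally the weight $\sqrt\rho$. The gain over a perturbative argument comes from the following cancellation.

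\begin{lemma}\label{lem:vel}
Let $\sigma\in C^2(V)$ with $\|\sigma\|_{C^2}\le M_0$, let $\zeta\in\mathbb C^d$, and set $z(v)=\sigma(v)-v\cdot\zeta$. There is $C=C(M_0,d)$ such that, if $|\zeta|\ge C$ and $1/z\in L^1(V)$, then
\[
\Big|\int_V\frac{\chi(v)}{z(v)}\,dv\Big|\le\frac{C\|\chi\|_{C^1}}{|\zeta|},\qquad\chi\in C^1(V).
\]
\end{lemma}

\begin{proof}
Choose a real unit vector $\be$ with $|\be\cdot\zeta|\ge|\zeta|/2$. Write $v=\be\cos\theta+\omega\sin\theta$, where $\omega\perp\be$ is a unit vector and $\theta\in\R/2\pi\mathbb Z$, so that $dv=c_d|\sin\theta|^{d-2}d\theta\,d\omega$. For almost every $\omega$ the integral in $\theta$ converges absolutely. Since $z(\pm\be)\ne0$, the function $z$ then has no zero on the circle. Set $N=(|\be\cdot\zeta|^2+|\omega\cdot\zeta|^2)^{1/2}\ge|\zeta|/2$ and $y(\theta)=z/N$. Since $|v\cdot\zeta|^2+|\pa_\theta v\cdot\zeta|^2=N^2$, the function $y$ is bounded in $C^2$ and $|y|+|y'|\ge1/2$.

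By a fixed fine partition of unity, it is enough to bound $\int\chi_1/y\,d\theta$ for a Lipschitz function $\chi_1$ supported in an interval of one of two types. On the first type $|y|\ge1/8$, and the bound is clear. On the second, ${\rm Re}(\alpha y')\ge1/8$ for a constant $\alpha$ of modulus $1$. Then ${\rm Re}(\alpha y)$ changes sign at most once, so $\log(\alpha y)$ has a continuous branch with imaginary part bounded by $3\pi$. Its real part is bounded in $L^1$, because $|{\rm Re}(\alpha y)|\le|y|\le C$. We conclude with $\int\chi_1/y\,d\theta=-\int(\chi_1/y')'\log(\alpha y)\,d\theta$.
\end{proof}

The next proof divides entire functions by averaging over complex frequencies, a device that goes back to Malgrange \cite{Mal}.

\begin{lemma}\label{lem:lin}
Let $P_0$ be the operator $P$ with coefficients frozen at $x_0$. There are $\Lambda_1$ and $C$ such that, for $\delta>0$, $\eta\in\R^d$ with $|\eta|\ge\Lambda_1(\mu+\delta)$, and $w\in C^1_c(\R^d\times V)$,
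\[
\delta\|e^{\eta\cdot x}w\|_{L^2}\le C\|e^{\eta\cdot x+3\delta|x-x_0|}P_0w\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may take $x_0=0$. Set $f=P_0w$ and $\hat w(\zeta,v)=\int e^{\zeta\cdot x}w\,dx$. Then
\[
z\hat w=G+\hat f,\qquad z=\mu\sigma(v)-v\cdot\zeta,\qquad G=\mu K\hat w,
\]
and $\hat w$, $\hat f$, $G$ are entire in $\zeta$. Fix $\zeta_0=\eta+i\xi$ and let $B_j\subset\mathbb C^d$ be the ball of center $\zeta_0$ and radius $j\delta$. Put
\[
f^*(v)=\sup_{B_2}|\hat f(\cdot,v)|,\qquad h(v)=\delta+|\mu\sigma(v)-v\cdot\eta| .
\]
Since $z$ is affine in $\zeta$ with a gradient of length $1$, the averages of $1/|z|$ over $B_1$ and $B_2$ are at most $C/h(v)$. Since $|\eta|\ge\Lambda_1\mu$, the set $\{h\le t\}$ has measure at most $Ct/|\eta|$. Hence $\|1/h\|_{L^2(V)}\le C(\delta|\eta|)^{-1/2}$.

For almost every $\zeta\in B_2$ we thus have $1/z\in L^1(V)$ and $G=\mu K(G/z)+\mu K(\hat f/z)$. Lemma \ref{lem:vel}, applied at $\zeta/\mu$ to $\chi=k(\cdot,v)G$ and to $\chi=\nabla_vk(\cdot,v)G$, gives
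\[
\|G\|_{C^1(V)}\le\frac{C\mu}{|\eta|}\|G\|_{C^1(V)}+C\mu\int_V\frac{f^*}{|z|}\,dv .
\]
The first term on the right is absorbed if $\Lambda_1$ is large. By the mean value property in $\zeta$,
\[
G^*:=\sup_{B_1\times V}|G|\le C\mu\int_V\frac{f^*}h\,dv\le C\mu(\delta|\eta|)^{-1/2}\|f^*\|_{L^2(V)} .
\]
Averaging $|\hat w|\le(G^*+f^*)/|z|$ over $B_1$ gives $|\hat w(\zeta_0,v)|\le C(G^*+f^*(v))/h(v)$. Therefore
\[
\|\hat w(\zeta_0,\cdot)\|_{L^2(V)}\le C\Big(\frac\mu{\delta|\eta|}+\frac1\delta\Big)\|f^*\|_{L^2(V)}\le\frac C\delta\|f^*\|_{L^2(V)} .
\]
Finally, $(f^*)^2$ is bounded by a constant times the average of $|\hat f|^2$ over $B_3$. We square, integrate in $\xi$ and use Plancherel's theorem.
\end{proof}

\begin{lemma}\label{lem:conv}
Set $\dot\rho=v\cdot\nabla\rho$. There are $\Lambda_2$ and $C$ such that, for $w\in\mT$,
\begin{equation}\label{conv}
\sqrt\lambda\,\|e^{\lambda\rho}w\|+\frac\lambda{1+\mu/\sqrt\lambda}\|e^{\lambda\rho}\dot\rho w\|\le C\|e^{\lambda\rho}Pw\|
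\end{equation}
in each of the following cases: {\rm(a)} $\lambda\ge\Lambda_2\mu^2$; {\rm(b)} $\lambda\ge\Lambda_2\mu$ and $w$ vanishes near $\pa Z$.
\end{lemma}

\begin{proof}
Let $W=e^{\lambda\rho}w$. An integration by parts gives
\[
-{\rm Re}\langle e^{\lambda\rho}v\cdot\nabla_xw,\dot\rho W\rangle=\lambda\|\dot\rho W\|^2+\frac12\int{\rm Hess}\,\rho(v,v)|W|^2+\frac12\int_{\pa Z\times V}\frac{\dot\rho^2}{|\nabla\rho|}|W|^2 .
\]
The boundary term is nonnegative, so
\[
\sqrt\lambda\|W\|+\lambda\|\dot\rho W\|\le C\|e^{\lambda\rho}v\cdot\nabla_xw\|\le C\|e^{\lambda\rho}Pw\|+C\mu\|W\| .
\]
This proves (a). It also shows that in case (b) it is enough to bound the first term of \eqref{conv}.

In case (b), extend $w$ by zero. For $x_0\in\Omega\setminus Z$, apply Lemma \ref{lem:lin} with $\eta=\lambda\nabla\rho(x_0)$ and $\delta=\sqrt\lambda$. This is allowed for large $\Lambda_2$, since $|\nabla\rho(x_0)|\ge c$. With $t=\sqrt\lambda|x-x_0|$ we have, for $x\in\Omega$,
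\[
ct^2\le\lambda\rho(x)-\lambda\rho(x_0)-\eta\cdot(x-x_0)\le Ct^2 .
\]
At the point $x$, the operator $P-P_0$ has norm at most $C\mu t/\sqrt\lambda$ on $L^2(V)$. Hence
\[
\lambda\int e^{-2Ct^2}|W|^2\,dx\,dv\le C\int e^{6t-2ct^2}\Big(|e^{\lambda\rho}Pw|^2+\frac{\mu^2t^2}\lambda|W|^2\Big)dx\,dv .
\]
We integrate over $x_0\in\Omega\setminus Z$. Since this set has a $C^1$ boundary, $\int e^{-2Ct^2}dx_0\ge c\lambda^{-d/2}$ for $x\in\Omega\setminus Z$. We obtain $\lambda\|W\|^2\le C\|e^{\lambda\rho}Pw\|^2+C\mu^2\lambda^{-1}\|W\|^2$, and the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sqrt}]
For $s\ge0$ and $\Lambda\ge1$ set $g(s)=\Lambda\sqrt{1+\mu^2s}$ and $y=\sqrt g\ge\sqrt\Lambda$. Note that $g'=\Lambda^2\mu^2/(2g)$. Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)^2=1$, and put $w_j=\chi(y(\rho)-j)w$. When $w_j\ne0$, let $s_j$ be the smallest $s\ge0$ with $|y(s)-j|\le1$, and set $y_j=y(s_j)$, $\lambda_j=g'(s_j)$. On the support of $w_j$ we have $y_j\le y\le y_j+2$, and so
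\[
g(s_j)+\lambda_j(\rho-s_j)-g(\rho)=\frac{(y^2-y_j^2)^2}{2y_j^2}\in[0,32].
\]
On that support, the weight $e^{g(\rho)}$ is thus comparable to a constant multiple of $e^{\lambda_j\rho}$.

If $s_j=0$, then $\lambda_j=\Lambda\mu^2/2$. If $s_j>0$, then $w_j$ vanishes near $\pa Z$, and $\lambda_j\ge c\Lambda\mu$ because $s_j\le\max_{\bar\Omega}\rho$. For large $\Lambda$, \eqref{conv} therefore applies to every $w_j$ with $\lambda=\lambda_j$. Moreover $1+\mu/\sqrt{\lambda_j}=1+\sqrt2y_j/\Lambda\le3y_j/\sqrt\Lambda$, while $y'\le\lambda_j/(2y_j)$ on the support of $w_j$. We obtain
\[
\|e^gw_j\|^2+\Lambda\|e^gy'\dot\rho w_j\|^2\le C\|e^gPw_j\|^2\le C\|e^g\chi(y-j)Pw\|^2+C\|e^g\chi'(y-j)y'\dot\rho w\|^2,
\]
with $C$ independent of $\Lambda$, $\mu$ and $j$. We sum over $j$ and fix $\Lambda$ so large that the last term is absorbed. This gives $\|e^gw\|\le C\|e^gPw\|$. The result follows, since $0\le g(\rho)-\Lambda\mu\sqrt\rho\le\Lambda$.
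\end{proof}

\section{Proof of Proposition \ref{prop:iso}}\label{app:B}

We argue by contradiction and pass to a limit after translations in phase space, as in the method of limit operators \cite{RRS}. Write $\ep=\delta^2$. If the statement is false, there are sequences $\delta=\delta_n\to0$ and $W=W_n$, supported in $A\times V$, such that
\begin{equation}\label{quasi}
\|W\|_{L^2}=1,\qquad\delta^2v\cdot\nabla_xW+bW=U+f,\qquad U=k\int_VW\,dv,\qquad\|f\|_{L^2}=O(\delta^\infty).
\end{equation}
Here $O(\delta^\infty)$ means $O(\delta^N)$ for every $N$. We pass to subsequences without further notice. Throughout, $x$ lies in a compact neighborhood $A'\subset\mathcal O$ of $A$. Since $|\nabla\phi|>\sigma$, zero is a regular value of $b(x,\cdot)$, and
\begin{equation}\label{meas}
|\{v:|b(x,v)|\le t\}|\le Ct,\qquad t>0 .
\end{equation}

\paragraph{Two equations for $U$.}
For small $|t|$ write $\int_0^tb(x-t'v,v)\,dt'=tb(x,v)+t^2q(x,v,t)$. The function $q$ is smooth and $q(x,v,0)=-\frac12v\cdot\nabla_xb$. By \eqref{pseudo}, there is $b_0>0$ such that $q\ge c$ for $|b|\le b_0$ and small $|t|$. Let $\psi\in C_c^\infty(\R)$ be equal to $1$ near $0$ and have small support, and set $\beta=b(x,v)/\delta$. For each $M$ and all small $\delta$,
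\begin{equation}\label{gauss}
e^{-s\beta-s^2q(x,v,\delta s)}\le C_Me^{-cs^2}\qquad\text{if }\delta s\in{\rm supp}\,\psi\text{ and }\beta\,{\rm sign}(s)\ge-M .
\end{equation}
This is clear when $|b|\le b_0$. When $|b|>b_0$, the term $s\beta\ge b_0s^2/|\delta s|$ dominates.

By \eqref{quasi}, the derivative in $s$ of $e^{-s\beta-s^2q}W(x-\delta sv,v)$ is $-\delta^{-1}e^{-s\beta-s^2q}(U+f)(x-\delta sv,v)$. We multiply by $\psi(\delta s)$ and integrate over a half-line. By \eqref{gauss}, the terms containing $f$ or $\psi'$ are negligible. Thus $W=I_\pm+O(\delta^\infty)$ in $L^2(\{\pm\beta\ge-M\})$, where
\[
I_\pm(x,v)=\frac1\delta\int_0^{\pm\infty}\psi(\delta s)e^{-s\beta-s^2q(x,v,\delta s)}U(x-\delta sv)\,ds .
\]
Subtracting these two formulas gives the first equation: for every $M$,
\begin{equation}\label{xray}
\int_\R\psi(\delta s)e^{-s\beta-s^2q(x,v,\delta s)}U(x-\delta sv)\,ds=O(\delta^\infty)\quad\text{in }L^2(\{|\beta|\le M\}).
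\end{equation}

Next let $\theta$ be a smooth function equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Then $W=(1-\theta(\beta))I_++\theta(\beta)I_-+O(\delta^\infty)$ in $L^2(A'\times V)$. In particular $\|U\|_{L^2}\ge c\delta$. Integrating in $v$ gives the second equation,
\begin{equation}\label{peierls}
U/k=\mathcal FU+O(\delta^\infty)\quad\text{in }L^2(A').
\end{equation}
The operator $\mathcal F$ multiplies $e^{i\xi\cdot x/\delta^2}$ by the symbol $F(x,\xi)=\delta^{-1}\int_VJ\,dv$, where
\[
J=\int_\R\big(1_{s>0}-\theta(\beta)\big)\psi(\delta s)e^{-sz/\delta-s^2q(x,v,\delta s)}ds,\qquad z=z(x,\xi,v)=b(x,v)+iv\cdot\xi .
\]

\paragraph{Symbol estimates.}
Let $\tilde\pa=(\delta\pa_x,\delta\pa_\xi)$. We integrate by parts twice in $s$ and use \eqref{gauss} to obtain
\[
|J|\le\frac{C\delta}{\delta+|z|},\qquad\Big|J-\frac\delta z\Big|\le\frac{C\delta^2}{|z|^2},\qquad|\tilde\pa^\alpha J|\le\frac{C_\alpha\delta^2}{\delta^2+|z|^2}\quad(|\alpha|\ge1).
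\]
The term $\delta/z$ comes from the jump at $s=0$. It is absent from $\tilde\pa^\alpha J$, because each derivative either produces a factor $s$ or falls on $\theta(\beta)$, and both remove the jump. Together with \eqref{meas}, this gives
\begin{equation}\label{symb}
|\tilde\pa^\alpha F|\le C_\alpha E\quad(|\alpha|\ge1),\qquad E(x,\xi):=\int_V\frac{\delta\,dv}{\delta^2+|z|^2}\le C .
\end{equation}

\paragraph{A nonzero limit.}
The averaging lemma \cite{GLPS} states that $\|\int_VW\,dv\|_{H^{1/2}}\le C(\|W\|_{L^2}+\|v\cdot\nabla_xW\|_{L^2})$. Hence $\|U\|_{H^{1/2}}\le C\delta^{-2}$. Since $\|U\|_{L^2}\ge c\delta$, at least half of the $L^2$ mass of the Fourier transform $\hat U$ lies in the ball of radius $\delta^{-7}$. So $\sup|\hat U|\ge\delta^{N_0}$ for a fixed $N_0$. Consider the Gabor transform
\[
\mathcal GU(x_0,\xi_0)=\int e^{-|y|^2/2-i\xi_0\cdot y/\delta}U(x_0+\delta y)\,dy,\qquad m_n=\sup_{\R^{2d}}|\mathcal GU| .
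\]
Outside any fixed neighborhood of $A$, it is $O(\delta^\infty)$ in $L^1\cap L^\infty(dx_0)$, uniformly in $\xi_0$. Also $\int e^{-i\xi_0\cdot x_0/\delta^2}\mathcal GU\,dx_0=(2\pi)^{d/2}\hat U(\xi_0/\delta^2)$. Hence $m_n\ge c\delta^{N_0}$. Choose $(x_n,\xi_n)$ with $|\mathcal GU(x_n,\xi_n)|\ge m_n/2$. Then $x_n\to x_*\in A$. We set
\[
u_n(y)=m_n^{-1}e^{-i\xi_n\cdot y/\delta}U(x_n+\delta y).
\]
The coefficients $\int e^{-|y-y_0|^2/2-i\nu\cdot y}u_n\,dy$ are bounded by $1$, and the one at $(y_0,\nu)=0$ has modulus at least $1/2$. By the inversion formula for the Gabor transform \cite{Gr}, $u_n$ is bounded in $\mS'$. Thus $u_n\to u\ne0$ in $\mS'$.

Let $F_n(y,\nu)=F(x_n+\delta y,\xi_n+\delta\nu)$. We claim that
\begin{equation}\label{claim}
\text{if $F_n-\Phi_n\to0$ pointwise for some constants $\Phi_n$, then $\Phi_n\to1/k(x_*)>0$.}
\end{equation}
Indeed, \eqref{peierls} reads $u_n/k(x_n+\delta y)=F_n(y,D)u_n+o(1)$ in $L^2_{\rm loc}$. By \eqref{symb}, the derivatives of $F_n$ of positive order are bounded. For $\varphi\in C_c^\infty$, the functions $\nu\mapsto\int(F_n-\Phi_n)e^{iy\cdot\nu}\varphi\,dy$ are therefore bounded in $\mS$. They tend to $0$ pointwise, hence in $\mS$. So $\Phi_nu_n\to u/k(x_*)$ in the sense of distributions, which proves \eqref{claim}.

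Write $z_n(v)=z(x_n,\xi_n,v)=\sigma(x_n)-v\cdot\zeta_n$, with $\zeta_n=\nabla\phi(x_n)-i\xi_n$. Along a subsequence, one of the following three cases occurs. We rule out each of them.

\paragraph{Case 1: $|\xi_n|\ge1/\delta$.}
For fixed $(y,\nu)$ we have
\[
|F_n|\le C\int_V\frac{dv}{\delta+|v\cdot(\xi_n+\delta\nu)|}\le\frac{C\log|\xi_n|}{|\xi_n|}\to0 .
\]
This contradicts \eqref{claim}.

\paragraph{Case 2: $M_n=\min_V|z_n|/\delta\to\infty$.}
By \eqref{meas}, $E(x_n+\delta y,\xi_n+\delta\nu)\le C/M_n$ locally uniformly in $(y,\nu)$. The symbol estimates show that \eqref{claim} applies with $\Phi_n=\int_Vdv/z_n$. (The quantity $1-k\Phi_n$ is the classical dispersion function \cite{CZ}, evaluated at a complex wave vector.) So $\Phi_n$ has a positive real limit, and $\xi_n$ is bounded by Lemma \ref{lem:vel}. Also $\xi_n\ne0$, because $b(x_n,\cdot)$ has zeros and $z_n$ has none.

We drop the index $n$. Set $\be=\xi/|\xi|$ and write $\nabla\phi=\alpha\be+\eta'$ with $\eta'\perp\be$. Then
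\[
z=a-t\omega,\qquad a=\sigma-v\cdot\eta',\qquad t=v\cdot\be,\qquad\omega=\alpha-i|\xi| .
\]
If $|\eta'|=\sigma$, or if $|\eta'|>\sigma$ and $d\ge3$, then $z$ vanishes at some $v\perp\be$, which is excluded. If $|\eta'|>\sigma$ and $d=2$, then $z(V)$ is an ellipse that winds once around $0$. Identify $v$ with a complex number $\lambda$ of modulus $1$. The polynomial $\lambda z$ has degree at most $2$, and it has either no root or two roots in the unit disk. In both situations $\Phi=\frac1{2\pi i}\oint\frac{d\lambda}{\lambda z}=0$, which is also excluded.

Hence $|\eta'|<\sigma$. It follows that $a>0$ on $V$ and that $\alpha^2\ge|\nabla\phi|^2-\sigma^2\ge c$. Using the reflection $t\mapsto-t$ we find
\[
\Phi=\int_V\frac{a\,dv}{a^2-t^2\omega^2},\qquad|{\rm Im}\,\Phi|=2|\alpha||\xi|\int_V\frac{a\,t^2\,dv}{|a-t\omega|^2|a+t\omega|^2} .
\]
The set $\{v\in V:b=0\}$ is a sphere of dimension $d-2$ whose radius is bounded below. The component of its center along $\be$ is $\sigma\alpha/|\nabla\phi|^2$, so $|t|$ is bounded below on half of it. For small fixed $c_1,c_2>0$, the set $\{|t|\ge c_1,\ |b|\le c_2|\xi|\}$ therefore has measure at least $c|\xi|$. On this set $a=|b+\alpha t|\ge c$ if $c_2$ is small enough, while $|a-t\omega|\le C|\xi|$ and $|a+t\omega|\le C$. Thus $|{\rm Im}\,\Phi_n|\ge c$, and $\Phi_n$ cannot have a real limit.

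\paragraph{Case 3: $|\xi_n|\le1/\delta$ and $|z_n(v_n)|\le C\delta$ for some $v_n\in V$.}
Here we use \eqref{xray}. We may assume that $v_n\to v_*$, $z_n(v_n)/\delta\to\lambda_*$ and $\zeta_n/|\zeta_n|\to\zeta_*$. Then $b(x_*,v_*)=0$, so $q_*=q(x_*,v_*,0)>0$. Moreover $|v_*\cdot\zeta_*|\le\sigma(x_*)/|\nabla\phi(x_*)|<1$, so the linear form $h\mapsto h\cdot\zeta_*$ is not zero on the real hyperplane $v_*^\perp$.

Let $R_n\to I$ be rotations with $R_nv_*=v_n$. For $h\in v_*^\perp$ with $|h|\le1$, let $v_n(h)$ be the unit vector in the direction of $v_n+\delta R_nh/|\zeta_n|$. With $g=\nabla_xb(x_*,v_*)$ we have, uniformly in $h$ and locally uniformly in $y$,
\[
\lambda_n(y,h):=\delta^{-1}z(x_n+\delta y,\xi_n,v_n(h))\to\lambda_*-h\cdot\zeta_*+g\cdot y .
\]
In particular $\beta={\rm Re}\,\lambda_n$ stays bounded. The Jacobian of $(y,h)\mapsto(x_n+\delta y,v_n(h))$ and the number $m_n$ are bounded below by powers of $\delta$. So \eqref{xray} gives
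\[
\int_\R\psi(\delta s)e^{-s\lambda_n(y,h)-s^2q}u_n(y-sv_n(h))\,ds\to0\quad\text{in }L^2_{\rm loc}(dy\,dh).
\]
We test this against $\varphi(y)\in C_c^\infty$. The result is $u_n$ applied to a function that converges in $\mS$, uniformly in $h$, because of the Gaussian decay in $s$. In the limit, the function
\[
H(\lambda)=\int_\R e^{-s\lambda-q_*s^2}\big\langle u(\cdot-sv_*),e^{-s\,g\cdot y}\varphi\big\rangle\,ds
\]
vanishes at $\lambda=\lambda_*-h\cdot\zeta_*$ for all $|h|\le1$. The bracket is continuous in $s$ and grows at most exponentially, so $H$ is entire. It vanishes on a segment, hence identically. By injectivity of the Fourier transform, the bracket vanishes for every $s$. Taking $s=0$ gives $\langle u,\varphi\rangle=0$ for all $\varphi$, which contradicts $u\ne0$.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BCS} G. Bal, F. J. Chung and J. C. Schotland, \emph{Ultrasound modulated bioluminescence tomography and controllability of the radiative transport equation}, SIAM J. Math. Anal., 48 (2016); arXiv:1506.06348.
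\bibitem{BJ} G. Bal and A. Jollivet, \emph{Boundary control for transport equations}, Math. Control Relat. Fields, 13 (2023), pp. 721--770. Statements are numbered as in arXiv:2104.07945.
\bibitem{CZ} K. M. Case and P. F. Zweifel, \emph{Linear Transport Theory}, Addison-Wesley, 1967.
\bibitem{Ch} F. J. Chung, \emph{Inverse radiative transport on non-convex domains}, arXiv:2611.33391.
\bibitem{DFRV} E. Dematt\`e, A. Felisi, A. R\"uland and J. J. L. Vel\'azquez, \emph{Instability estimates for the recovery of absorption in the diffusive regime of radiative transfer}, arXiv:2605.20899.
\bibitem{ES} H. Egger and M. Schlottbom, \emph{An $L^p$ theory for stationary radiative transfer}, Appl. Anal., 93 (2014), pp. 1283--1296.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal., 76 (1988), pp. 110--125.
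\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.
\bibitem{KY} M. V. Klibanov and M. Yamamoto, \emph{Exact controllability for the time dependent transport equation}, SIAM J. Control Optim., 46 (2007).
\bibitem{MY} M. Machida and M. Yamamoto, \emph{Global Lipschitz stability in determining coefficients of the radiative transport equation}, Inverse Problems, 30 (2014), 035010.
\bibitem{Mal} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier, 6 (1956), pp. 271--355.
\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.
\bibitem{Ti} H. Tietze, \emph{\"Uber Konvexheit im kleinen und im gro\ss en und \"uber gewisse den Punkten einer Menge zugeordnete Dimensionszahlen}, Math. Z., 28 (1928), pp. 697--707.
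\bibitem{ZZ} H. Zhao and Y. Zhong, \emph{Instability of an inverse problem for the stationary radiative transport near the diffusion limit}, arXiv:1809.01790.
\end{thebibliography}

\end{document}
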